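\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\cover}{\mathbf{COVER}}
\newcommand{\factor}{\mathbf{FACTOR}}
\newcommand{\sS}{\mathscr S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\pts}{\mathtt{dots}}

\begin{document}
\title{Factors and covers in quasi-random hypergraphs of every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz and Mubayi asked for which $k$-graphs $F$ every large quasi-random $k$-graph of positive density, minimum degree $\Omega(n^{k-1})$ and order divisible by $v(F)$ has an $F$-factor. Ding, Han, Sun, Wang and Zhou reduced this to the corresponding question for $F$-covers, answered it for $k=3$ and for $k$-partite $F$, and conjectured an answer for $k\ge4$.

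We solve the problem of Lenz and Mubayi for every $k$, and show that the conjectured answer is false for every $k\ge4$. More generally, for each denseness notion of Reiher, R\"odl and Schacht and each minimum $s$-degree condition, we give a finite combinatorial characterization of the $k$-graphs $F$ for which an $F$-cover is forced. We also determine exactly for which of these conditions the factor problem and the cover problem have the same answer.
\end{abstract}
\maketitle

\section{Introduction}
An \emph{$r$-graph} is a hypergraph whose edges all have $r$ vertices. We write $v(H)$ for the number of vertices of $H$, $N_H(v)=\{e\setminus\{v\}:v\in e\in E(H)\}$ for the \emph{link} of $v$, and $\delta_s(H)$ for the least number of edges containing a set of $s$ vertices. Throughout, $k\ge3$ is fixed.

A large quasi-random graph of positive density contains every fixed graph. This fails for $k$-graphs, and the question of what quasi-randomness does force in a hypergraph goes back to Erd\H os and S\'os~\cite{ErS}. We study this question for spanning collections of copies of a fixed $k$-graph.

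\subsection{Quasi-random hypergraphs}
We use the following notion of Reiher, R\"odl and Schacht~\cite{RRSm}.

\begin{defi}\label{def:dense}
Let $H$ be an $r$-graph on an $n$-set $V$ and let $\sS$ be a family of subsets of $[r]$. For a family $\mathscr G=(G_S)_{S\in\sS}$ with $G_S\subseteq V^S$, let $\cK(\mathscr G)$ be the set of tuples in $V^r$ whose restriction to $S$ lies in $G_S$ for each $S\in\sS$. We call $H$ \emph{$(p,\mu,\sS)$-dense} if, for every $\mathscr G$, at least $p|\cK(\mathscr G)|-\mu n^r$ tuples of $\cK(\mathscr G)$ enumerate an edge of $H$.
\end{defi}

The condition is unchanged if we permute $[r]$, or add to $\sS$ the empty set or subsets of its members. We always assume $[r]\notin\sS$, as otherwise $H$ is almost complete. The most studied case is $\pts=\{\{1\},\dots,\{k\}\}$.

Let $\pi_{\sS}(F)$ be the supremum of those $p\ge0$ for which there are arbitrarily large $F$-free $(p,\mu,\sS)$-dense $k$-graphs for every $\mu>0$. An ordering of $V(F)$ is \emph{vanishing} if, whenever two edges share at least two vertices, each shared vertex has the same position in both edges. Then $\pi_{\pts}(F)=0$ if and only if $F$ has a vanishing ordering. This is due to Reiher, R\"odl and Schacht~\cite{RRS} for $k=3$ and to Li and Liu~\cite{LL} for $k\ge4$. These two papers also settle the families $\sS=\binom{[k]}j$. The stronger notions for $3$-graphs were studied by Lin, Ma and Zhou~\cite{LMZ}. Vanishing $s$-degree Tur\'an densities were characterized by Lin and Zhou~\cite{LZ}, following work on the case $(k,s)=(3,2)$ in~\cite{DLLWY,KPSS,YFC}.

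\subsection{$F$-factors in quasi-random $k$-graphs}
An \emph{$F$-cover} of $H$ is a collection of copies of $F$ in $H$ whose union contains every vertex. It is an \emph{$F$-factor} if the copies are vertex-disjoint. For $1\le s\le k-1$, let $\cover_k^{\sS,s}$ be the class of $k$-graphs $F$ with the following property: for all $0<p,\alpha<1$ there are $\mu>0$ and $n_0$ such that every $(p,\mu,\sS)$-dense $k$-graph $H$ with $n\ge n_0$ vertices and $\delta_s(H)\ge\alpha n^{k-s}$ has an $F$-cover. Define $\factor_k^{\sS,s}$ in the same way, assuming $v(F)\mid n$ and asking for an $F$-factor. We omit the superscripts when $\sS=\pts$ and $s=1$.

\begin{prob}[Lenz and Mubayi~\cite{LM}]\label{prob}
Characterize $\factor_k$.
\end{prob}

Lenz and Mubayi showed that $\factor_k$ contains all linear $k$-graphs. Ding, Han, Sun, Wang and Zhou~\cite{D} proved that $\factor_k=\cover_k$, and used this to solve Problem~\ref{prob} for $k=3$ and for $k$-partite $F$. They also asked for a characterization of $\factor_k^{\sS,s}$ in general~\cite[Problem~6.3]{D}. See~\cite{D2} for $3$-partite $3$-graphs under a codegree condition.

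Call a partition $\{\{v^*\},X_1,\dots,X_{k-1}\}$ of $V(F)$, with empty parts allowed, \emph{admissible} if
\begin{itemize}
\item every edge containing $v^*$ has exactly one vertex in each part, and
\item any two edges sharing at least two vertices have the same \emph{index vector}, that is, they meet each part in equally many vertices.
\end{itemize}
The following statement was proved in~\cite{D} for $k=3$ and conjectured for $k\ge4$.

\begin{conj}[{\cite[Conjecture~6.1]{D}}]\label{conj}
A $k$-graph $F$ lies in $\factor_k$ if and only if $\pi_{\pts}(F)=0$ and $F$ has an admissible partition.
\end{conj}

\subsection{Our results}
\subsubsection{A characterization of $\factor_k$}
Our first result solves Problem~\ref{prob}.

\begin{thm}\label{thm:LM}
For every $k\ge3$, a $k$-graph $F$ lies in $\factor_k$ if and only if it has an admissible partition and a vanishing ordering in which every part of this partition is an interval.
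\end{thm}

Conjecture~\ref{conj} asks for the partition and the ordering separately. For $k=3$ the two can always be made compatible~\cite[Lemma~4.2]{D}, but this is special to $3$-graphs.

\begin{thm}\label{thm:counter}
Conjecture~\ref{conj} is false for every $k\ge4$.
\end{thm}

\subsubsection{A characterization of $\cover_k^{\sS,s}$}
We derive Theorem~\ref{thm:LM} from results that apply to all $\sS$ and $s$. A \emph{colored set} is a finite linearly ordered set with a color $c(I)$ on each nonempty subset $I$ of size at most $k$. For a subset $K=\{v_1<\dots<v_r\}$ with $r\le k$ and for $P\subseteq[r]$, put $K_P=\{v_i:i\in P\}$. The \emph{pattern} of $K$ is the map $P\mapsto c(K_P)$ on the nonempty subsets of $[r]$, and $r$ is its \emph{arity}.

A \emph{rule} of arity $r\in\{k-1,k\}$ is a pair $(r,\cD)$, where $\cD$ is a family of proper subsets of $[r]$ that contains $\emptyset$ and is closed under taking subsets. The nonempty members of $\cD$ are its \emph{inputs}, and the subsets of $[r]$ outside $\cD$ are its \emph{outputs}.

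\begin{defi}\label{def:con}
Let $\cR$ be a set of rules and let $G$ be a hypergraph with edge sizes in $\{k-1,k\}$. We call $G$ \emph{$\cR$-constructible} if $V(G)$ can be made a colored set so that the following holds. The distinct patterns of the edges can be listed as $T_1,\dots,T_m$, and each $T_i$ can be assigned a rule in $\cR$ of the same arity, so that every output $P$ of that rule satisfies
\begin{equation}\label{eq:fresh}
T_i(P)\ne T_h(Q)\qquad\text{whenever $h\le i$ and $(h,Q)\ne(i,P)$.}
\end{equation}
\end{defi}

In words, the edges are added one pattern at a time, and every output receives a new color. For a family $\sS$ of proper subsets of $[r]$, let $\cR_r(\sS)$ be the set of rules obtained by closing $\sS\cup\{\emptyset\}$ under subsets and then permuting $[r]$ in all ways. With $[0]=\emptyset$, put
\[
\cR(\sS,s)=\cR_k(\sS)\cup\cR_k(\{[s]\})\cup\cR_{k-1}(\{[s-1]\}).
\]
For $v\in V(F)$, let $F^v$ be the hypergraph on $V(F)\setminus\{v\}$ with edges $e\setminus\{v\}$ for $e\in E(F)$.

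\begin{thm}\label{thm:cover}
Let $\sS$ be a family of proper subsets of $[k]$ and let $1\le s\le k-1$. Then $F\in\cover_k^{\sS,s}$ if and only if $F^v$ is $\cR(\sS,s)$-constructible for some $v\in V(F)$.
\end{thm}

The proof also characterizes vanishing Tur\'an density for every $\sS$.

\begin{cor}\label{cor:turan}
A $k$-graph $F$ satisfies $\pi_{\sS}(F)=0$ if and only if it is $\cR_k(\sS)$-constructible.
\end{cor}

\subsubsection{When covers force factors}
Finally, we find the exact range in which the reduction theorem of~\cite{D} holds.

\begin{thm}\label{thm:factor}
Let $\sS$ and $s$ be as above. Then $\factor_k^{\sS,s}=\cover_k^{\sS,s}$ if and only if
\begin{equation}\label{eq:range}
\textstyle\bigcup\sS=[k]\quad\text{and}\quad |S|\ge s\text{ for some }S\in\sS.
\end{equation}
If $\bigcup\sS\ne[k]$, then $\factor_k^{\sS,s}$ consists of the edgeless $k$-graphs.
\end{thm}

The equality for $s=1$ was asserted in a remark in~\cite[Section~6.2]{D}, where the hypothesis $\bigcup\sS=[k]$ has to be added. Its failure for $k=3$, $\sS=\pts$ and $s=2$ was also observed there. Theorems~\ref{thm:cover} and~\ref{thm:factor} together solve~\cite[Problem~6.3]{D} whenever $s=1$ or some member of $\sS$ has at least $s$ elements.

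\subsection{Proof techniques}
To embed a constructible hypergraph, we pass to a limit object of Elek and Szegedy~\cite{ES} and choose its coordinates one output color at a time. The choice of one color at a time originates in~\cite{RRS}. Each step uses a selection lemma. It is a version, for subsets of all sizes, of the selection theorem with which Lin and Zhou~\cite{LZ} choose vertices. Like theirs, it rests on the ordered Ramsey theorem. In place of their use of the density Hales--Jewett theorem, we combine random colorings with the exchange argument of Li and Liu~\cite{LL}.

Our main construction colors sets by trees of bounded depth. This method is due to Yang, Fang and Chen~\cite{YFC}. We follow its development in~\cite{LZ} and extend it to arbitrary rules. We pass from covers to factors by absorption. As in~\cite{D}, the key is to find copies of $F$ with one vertex in one prescribed set and all other vertices in another.

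\subsection*{Organization}
Section~\ref{sec:back} derives covers and factors from an embedding lemma, which is proved in Section~\ref{sec:emb}. Section~\ref{sec:avoid} contains the constructions and completes the proofs of Theorems~\ref{thm:cover} and~\ref{thm:factor} and Corollary~\ref{cor:turan}. Theorems~\ref{thm:LM} and~\ref{thm:counter} are proved in Section~\ref{sec:LM}.

\section{Finding $F$-covers and $F$-factors}\label{sec:back}
A hypergraph with edge sizes in $\{k-1,k\}$ is \emph{$(p,\mu,\cR)$-dense} if, for each $(r,\cD)\in\cR$, its edges of size $r$ form a $(p,\mu,\cD)$-dense $r$-graph. An \emph{embedding} is an injection that maps edges to edges.

\begin{lemma}[Embedding Lemma]\label{lem:emb}
Let $G$ be $\cR$-constructible and let $p>0$. There are $\mu,\eta>0$ such that, for large $n$, there are at least $\eta n^{v(G)}$ embeddings of $G$ into any $(p,\mu,\cR)$-dense hypergraph on $n$ vertices.
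\end{lemma}

We postpone the proof to Section~\ref{sec:emb}. For the rest of this section, let $\cR=\cR(\sS,s)$ and let $F$ be a $k$-graph on $f$ vertices such that $F^{v^*}$ is $\cR$-constructible. We may assume that $F$ has an edge. Fix $p,\alpha>0$, and let $H$ be a $(p,\mu,\sS)$-dense $k$-graph on an $n$-set $V$ with $\delta_s(H)\ge\alpha n^{k-s}$. For $w\in V$, let $\cF_w$ be the family of $(f-1)$-sets $R$ such that $R\cup\{w\}$ is the vertex set of a copy of $F$ in $H$. The constants $\eta,\lambda,\gamma$ below do not depend on $\mu$, $n$ or $H$.

The first lemma gives the backward implication of Theorem~\ref{thm:cover}.

\begin{lemma}\label{lem:super}
There is $\eta>0$ such that, if $\mu$ is small and $n$ is large, then $|\cF_w|\ge\eta n^{f-1}$ for all $w\in V$.
\end{lemma}
\begin{proof}
Every $s$-set lies in at least $\alpha n^{k-s}$ edges of $H$, and every $(s-1)$-set avoiding $w$ lies in at least $\alpha n^{k-s}$ edges of $N_H(w)$. Hence $H\cup N_H(w)$ is $(\min\{p,\alpha\},\mu,\cR)$-dense for large $n$. Lemma~\ref{lem:emb} gives $\Omega(n^{f-1})$ embeddings of $F^{v^*}$ into it. All but $O(n^{f-2})$ of them avoid $w$, and these extend to embeddings of $F$ into $H$ by $v^*\mapsto w$.
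\end{proof}

\begin{lemma}\label{lem:two}
Assume~\eqref{eq:range}. For every $\delta>0$ there is $\lambda>0$ such that the following holds if $\mu$ is small and $n$ is large. For all $U,U'\subseteq V$ of size at least $\delta n$, at least $\lambda n^f$ tuples in $U'\times U^{f-1}$ enumerate the vertices of a copy of $F$.
\end{lemma}
\begin{proof}
Let $\mu',\eta'$ be given by Lemma~\ref{lem:emb} for $F^{v^*}$ and $p$, and let $\mu\le\mu'\delta^k/2$. Then $H[U]$ is $(p,\mu',\sS)$-dense. It is also $(p,\mu',\{[s]\})$-dense, since some member of $\sS$ has at least $s$ elements.

Call $y\in U'$ \emph{bad} if $N_H(y)[U]$ is not $(p,\mu',\{[s-1]\})$-dense, and let $G_y\subseteq U^{s-1}$ witness this. Put
\[
\cK=\bigcup_{y\text{ bad}}\{y\}\times G_y\times U^{k-s}.
\]
This set is defined by one condition on $s$ coordinates and by conditions on single coordinates. By~\eqref{eq:range}, after a permutation of the coordinates it has the form $\cK(\mathscr G)$ for a family indexed by $\sS$. If there are $b$ bad vertices, counting the tuples of $\cK$ that enumerate edges gives
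\[
p|\cK|-\mu n^k\le p|\cK|-b\mu'|U|^{k-1}.
\]
Thus $b\le\delta n/2$. For every other $y\in U'$, the hypergraph $H[U]\cup N_H(y)[U]$ is $(p,\mu',\cR)$-dense. It therefore admits at least $\eta'(\delta n)^{f-1}-O(n^{f-2})$ embeddings of $F^{v^*}$ avoiding $y$. So we may take $\lambda=\eta'\delta^f/3$.
\end{proof}

Following Lo and Markstr\"om~\cite{LoM}, call $A\subseteq V$ \emph{$(\gamma,i)$-closed} if for all distinct $u,v\in A$ there are at least $\gamma n^{if-1}$ sets $Z$ of size $if-1$ such that both $H[Z\cup\{u\}]$ and $H[Z\cup\{v\}]$ have $F$-factors. We use the following absorbing lemma, which holds for arbitrary $k$-graphs $F$ and $H$.

\begin{lemma}[{\cite[Lemma~2.9]{D}, after~\cite{HZZ}}]\label{lem:abs}
Given $F$, a sufficiently small $\eta>0$, any $\gamma>0$ and $i\in\mathbb N$, there is $\omega>0$ such that the following holds for large $n$. Suppose that each vertex of $H$ lies in at least $\eta n^{f-1}$ copies of $F$, and that $V\setminus V_0$ is $(\gamma,i)$-closed for some $V_0$ with $|V_0|\le\eta^2n$. Then there is $W\subseteq V$ such that $H[W\cup U]$ has an $F$-factor for every $U\subseteq V\setminus W$, possibly empty, with $|U|\le\omega n$ and $f\mid|U|$.
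\end{lemma}

\begin{lemma}\label{lem:fac}
If~\eqref{eq:range} holds, then $F\in\factor_k^{\sS,s}$.
\end{lemma}
\begin{proof}
Take a small $\eta$ as in Lemma~\ref{lem:super}. Put $\delta=\eta^3/2$, take $\lambda$ from Lemma~\ref{lem:two}, and put $\beta=\eta\lambda^2/(12(f+1))$. Write $x\sim x'$ if $|\cF_x\cap\cF_{x'}|\ge\beta n^{f-1}$.

For an $(f-1)$-set $R$, let $U_R=\{x:R\in\cF_x\}$, and call $R$ \emph{small} if $|U_R|<\delta n$. Let $V_0$ consist of the vertices $u$ for which more than half of the members of $\cF_u$ are small. Double counting gives $|V_0|\eta n^{f-1}/2\le\delta n^f$, so $|V_0|\le\eta^2n$.

For $u\notin V_0$, choose $R$ uniformly among the members of $\cF_u$ that are not small. Then $u\in U_R$, and any $x\not\sim x'$ both lie in $U_R$ with probability at most $2\beta/\eta$. By Markov's inequality, some choice gives a set $U(u)=U_R$ of size at least $\delta n$ that contains at most $6\beta n/\eta$ vertices $x\not\sim u$ and at most $6\beta n^2/\eta$ ordered pairs $x\not\sim x'$.

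Let $u,v\notin V_0$ be distinct. Choose two tuples
\[
(x,a_1,\dots,a_{f-1})\in U(u)^f,\qquad (y,b_1,\dots,b_{f-1})\in U(v)\times U(u)^{f-1},
\]
each enumerating a copy of $F$. There are at least $\lambda^2n^{2f}$ choices by Lemma~\ref{lem:two}. At most $6(f+1)\beta n^{2f}/\eta=\lambda^2n^{2f}/2$ of them violate one of the conditions $x\sim u$, $y\sim v$ and $a_i\sim b_i$. For each remaining choice, pick
\[
R_x\in\cF_u\cap\cF_x,\qquad R_y\in\cF_v\cap\cF_y,\qquad R_i\in\cF_{a_i}\cap\cF_{b_i}\quad(i\in[f-1]).
\]
We have chosen $z=(f+2)f-1$ vertices, and only $O(n^{z-1})$ choices repeat a vertex or use $u$ or $v$. For any other choice, let $Z$ be the set of chosen vertices. Then $Z\cup\{u\}$ is tiled by
\[
R_x\cup\{u\},\quad R_y\cup\{y\},\quad\{x,a_1,\dots,a_{f-1}\},\quad R_i\cup\{b_i\}\ \ (i\in[f-1]),
\]
and $Z\cup\{v\}$ is tiled by
\[
R_x\cup\{x\},\quad R_y\cup\{v\},\quad\{y,b_1,\dots,b_{f-1}\},\quad R_i\cup\{a_i\}\ \ (i\in[f-1]).
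\]
Each $Z$ arises at most $z!$ times. So $V\setminus V_0$ is $(\gamma,f+2)$-closed with $\gamma=\lambda^2\beta^{f+1}/(3\cdot z!)$.

Now let $f\mid n$, and take $\omega$ and $W$ from Lemma~\ref{lem:abs}. If $\mu$ is small enough, Lemma~\ref{lem:two} shows that every set of at least $\omega n$ vertices contains a copy of $F$. We can therefore tile $V\setminus W$ greedily until a set $U$ of fewer than $\omega n$ vertices remains. As $f$ divides $n$ and $|W|$, it divides $|U|$. An $F$-factor of $H[W\cup U]$ completes the tiling.
\end{proof}

\section{The Embedding Lemma}\label{sec:emb}
\subsection{Random colorings}
Let $V$ be a fixed finite set, and fix a finite nonempty set $\Lambda_J$ for each nonempty $J\subseteq V$. Let $U_v$, $v\in V$, be disjoint sets of size $N$, and put $U_J=\prod_{v\in J}U_v$. Give every $u\in U_J$, for every nonempty $J$, an independent uniform label $\chi(u)\in\Lambda_J$.

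\begin{lemma}\label{lem:random}
With probability tending to $1$ as $N\to\infty$, the following holds. For every family $\cD\subseteq2^V$ that contains $\emptyset$ and is closed under subsets, all $c_J\in\Lambda_J$, and all functions $g_Q:U_Q\to[0,1]$,
\[
\E_{u\in U_V}\prod_{Q\in\cD}g_Q(u_Q)\prod_{J\notin\cD}\mathbf 1[\chi(u_J)=c_J]
\ \ge\ \prod_{J\notin\cD}\frac1{|\Lambda_J|}\cdot\E_{u\in U_V}\prod_{Q\in\cD}g_Q(u_Q)-2^{|V|}N^{-1/3}.
\]
In particular, the functions $g_Q$ may depend on the labels.
\end{lemma}
\begin{proof}
Fix $J$ of size $j\ge1$, a label $c_J$, and functions $h_v:U_{J\setminus\{v\}}\to\{0,1\}$ for $v\in J$. By Hoeffding's inequality,
\begin{equation}\label{eq:cut}
\Big|\E_{u\in U_J}\big(\mathbf 1[\chi(u)=c_J]-|\Lambda_J|^{-1}\big)\prod_{v\in J}h_v(u_{J\setminus\{v\}})\Big|\le N^{-1/3}
\end{equation}
fails with probability at most $2\exp(-2N^{j-2/3})$. There are $2^{jN^{j-1}}$ choices of the functions, so with high probability~\eqref{eq:cut} holds for all $J$, $c_J$ and $h_v$. By multilinearity it then holds for $[0,1]$-valued $h_v$ as well.

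Now replace the factors $\mathbf 1[\chi(u_J)=c_J]$ by $|\Lambda_J|^{-1}$ one at a time, in order of decreasing $|J|$. When $J$ is treated, no other nonconstant factor is indexed by a superset of $J$. Fixing the coordinates outside $J$ and applying~\eqref{eq:cut} shows that the step changes the average by at most $N^{-1/3}$.
\end{proof}

\subsection{A selection lemma}
The next lemma is a finite form of a result of Li and Liu~\cite[Section~2]{LL}. We include a proof, which uses their exchange argument.

\begin{lemma}\label{lem:order}
Let $t\ge1$, and let $L$ be a $t$-graph on an ordered set $V$ in which each vertex has the same position in all edges containing it. For every $\varepsilon>0$ there is $m$ such that the following holds. For any events $\cE_a$, $a\in\binom{[m]}t$, each of probability at least $\varepsilon$, there is an increasing injection $\psi:V\to[m]$ with $\mathbb P\big(\bigcap_{e\in E(L)}\cE_{\psi(e)}\big)\ge1/m$.
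\end{lemma}
\begin{proof}
Suppose there is a counterexample for every $m$, and view it as a random $t$-graph on $[m]$. For any $\ell$ and large $m$, Ramsey's theorem gives $\ell$ points among which any two subsets of equal size induce distributions on ordered $t$-graphs that differ by at most $1/\ell$. Let $\ell\to\infty$, pass to a convergent subsequence, and apply Kolmogorov's extension theorem. We obtain a random $t$-graph on $\mathbb Q$ whose finite-dimensional distributions are invariant under increasing injections. Each edge has probability at least $\varepsilon$, while the probability $\Phi(L)$ that all edges of a given increasing copy of $L$ are present is $0$.

Let $u<v$ be consecutive vertices of $L$ that lie in no common edge, and let $L'$ be obtained by exchanging them in the ordering. We claim that $\Phi(L')=\Phi(L)$. Place the other vertices in $\mathbb Q$ in increasing order, and choose $x_1<\dots<x_N<y<x_{N+1}<\dots<x_{2N}$ in the gap left for $u$ and $v$. Let $Y_i$ indicate that all edges through $u$ are present when $u$ is placed at $x_i$. Let $Z$ indicate that all other edges are present when $v$ is placed at $y$. Put
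\[
\Delta=\frac1N\Big(\sum_{i\le N}Y_i-\sum_{i>N}Y_i\Big).
\]
By invariance, $\E[Z\Delta]=\Phi(L)-\Phi(L')$ and $\E[\Delta^2]=2(\E[Y_1]-\E[Y_1Y_2])/N\le2/N$. The claim follows from the Cauchy--Schwarz inequality as $N\to\infty$.

Assign to each vertex its position in its edges, and position $1$ if it is isolated. Consecutive vertices with decreasing positions lie in no common edge. So we may sort the vertices by position without changing $\Phi$. Now take $t$ consecutive blocks of $N$ rationals. With positive probability, at least $\varepsilon N^t$ transversals of the blocks are edges. For large $N$, by Erd\H os's theorem~\cite{Er}, these edges contain a complete $t$-partite $t$-graph with $|V|$ vertices in each block, and hence an increasing copy of the sorted $L$. There are finitely many such copies, so $\Phi(L)>0$, a contradiction.
\end{proof}

Fix a finite set $\Lambda$ of colors for all colored sets. A \emph{copy} of one colored set in another is its image under an increasing, color-preserving injection. We need the ordered Ramsey theorem of Ne\v set\v ril and R\"odl~\cite{NR} and Abramson and Harrington~\cite{AH}.

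\begin{thm}\label{thm:NR}
For all colored sets $B,D$ and every $q\in\mathbb N$ there is a colored set $C$ with the following property. However the copies of $B$ in $C$ are divided into $q$ classes, some copy of $D$ in $C$ has all its copies of $B$ in one class.
\end{thm}

\begin{lemma}[Selection Lemma]\label{lem:sel}
Let $T$ be a pattern of arity $r\le k$. Let $P\subseteq[r]$ be nonempty, and suppose that the colors $T(P\cup\{i\})$, $i\in[r]\setminus P$, are distinct. For every colored set $B$ and every $\varepsilon>0$ there is a colored set $C$ with the following property. Suppose that each $K\subseteq C$ of pattern $T$ is assigned a set $A_K\subseteq[0,1]$ of measure at least $\varepsilon$. Then there is a copy $B'$ of $B$ in $C$ such that, for every $I\subseteq B'$, the set
\begin{equation}\label{eq:int}
\bigcap\{A_K:\ K\subseteq B'\text{ has pattern $T$ and }K_P=I\}
\end{equation}
has positive measure. Here an empty intersection is $[0,1]$.
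\end{lemma}
\begin{proof}
If $P=[r]$, or if $B$ has no set of pattern $T$, take $C=B$. Otherwise put $t=r-|P|$. Call a copy of $B$ \emph{good at} $I\subseteq B$ if~\eqref{eq:int} has positive measure for the image of $I$. Only the sets $I=K_P$, with $K\subseteq B$ of pattern $T$, matter.

It suffices to find, for each such $I$, a colored set $D_I$ that contains a copy of $B$ good at $I$ under every assignment. Indeed, let $D$ contain copies of all the $D_I$, and take $C$ from Theorem~\ref{thm:NR} with $q=2^{|B|}$. If the conclusion failed, we could classify each copy of $B$ in $C$ by a set $I$ at which it is not good. Then all copies of $B$ in some copy of $D$ would fail at the same $I$, contrary to the choice of $D_I$.

So fix $I$ and put $V=B\setminus I$. Let $L$ be the $t$-graph on $V$ with edges $K\setminus I$, where $K\subseteq B$ has pattern $T$ and $K_P=I$. If $v\in V$ has position $i$ in such a set $K$, then $c(I\cup\{v\})=T(P\cup\{i\})$, so $v$ determines $i$. Thus Lemma~\ref{lem:order} applies to $L$. Let $m$ be given by it for the probability bound $\varepsilon\theta/2$, where $\theta=|\Lambda|^{-2^{|B|}}$.

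For $v\in V$, let $d(v)$ be the number of elements of $I$ below $v$. The $i$th vertex of every edge of $L$ has the same value of $d$, say $d_i$, since this value is determined by $P$.

Let $D_I$ consist of $I$ and disjoint blocks $U_{d,j}$ of a large size $N$, for $0\le d\le|I|$ and $j\in[m]$. Order it so that $U_{d,1}<\dots<U_{d,m}$ and these blocks lie above exactly $d$ elements of $I$. Subsets of $I$ keep their colors. All other sets of size at most $k$ are colored independently and uniformly from $\Lambda$. For a nonempty set $u$ disjoint from $I$, define its label as
\[
\chi(u)=\big(c(I'\cup u):\ I'\subseteq I,\ |I'|+|u|\le k\big),
\]
and define the labels of subsets of $V$ in $B$ in the same way. The labels in $D_I$ are independent and uniform. Fix a coloring that satisfies Lemma~\ref{lem:random} for every collection of distinct blocks.

Now let the sets $A_K$ be given. Choose $x\in[0,1]$ and one point of each block, uniformly and independently. For $a=\{a_1<\dots<a_t\}\subseteq[m]$, let $K(a)$ consist of $I$ and the points chosen from $U_{d_1,a_1},\dots,U_{d_t,a_t}$. Then $K(a)_P=I$. Let $\cE_a$ be the event that $K(a)$ has pattern $T$ and $x\in A_{K(a)}$. The subsets of $I$ already have the colors prescribed by $T$, so Lemma~\ref{lem:random} with $\cD=\{\emptyset\}$ gives $\mathbb P(\cE_a)\ge\varepsilon\theta/2$.

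Take $\psi$ from Lemma~\ref{lem:order} and put $U_v=U_{d(v),\psi(v)}$ for $v\in V$. For $e\in E(L)$ and $u\in U_e$, let $g^x_e(u)$ indicate that $I\cup u$ has pattern $T$ and $x\in A_{I\cup u}$. Then
\[
\int_0^1\E_{u\in U_V}\prod_{e\in E(L)}g_e^x(u_e)\,dx\ge\frac1m.
\]
Let $\cD$ consist of all subsets of edges of $L$. Applying Lemma~\ref{lem:random} for each $x$ gives
\[
\int_0^1\E_{u\in U_V}\prod_{e\in E(L)}g_e^x(u_e)\prod_{J\notin\cD}\mathbf 1[\chi(u_J)=\chi(J)]\,dx\ge\frac\theta m-2^{|V|}N^{-1/3}>0.
\]
So there is $u\in U_V$ for which the product equals $1$ on a set of $x$ of positive measure.

The map that fixes $I$ and sends each $v\in V$ to $u_v$ is increasing. It preserves the color of each set $I'\cup J$ with $I'\subseteq I$ and $J\subseteq V$. For $J\notin\cD$ this holds because $\chi(u_J)=\chi(J)$. For $J\subseteq e\in E(L)$ it holds because $I\cup e$ and $I\cup u_e$ both have pattern $T$. The image is therefore a copy of $B$, and it is good at $I$.
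\end{proof}

\subsection{Limit objects}
We use the correspondence principle of Elek and Szegedy~\cite{ES} in the following form. Let $\mathbf X$ be an ultraproduct of finite sets whose sizes tend to infinity, and give each $\mathbf X^m$ its Loeb measure. Every measurable subset of $\mathbf X^m$ differs by a null set from an ultraproduct of sets.

\begin{thm}[\cite{ES}]\label{thm:ES}
Given finitely many measurable subsets of $\mathbf X^k$, there are symmetric measurable maps $\varphi_j:\mathbf X^j\to[0,1]$, $j\in[k]$, with the following properties. For every $m$, the random variables $x_I=\varphi_{|I|}(v_I)$, where $v\in\mathbf X^m$, $I\subseteq[m]$ and $1\le|I|\le k$, are independent and uniform on $[0,1]$. Each given set is, up to a null set, the preimage of a Borel set under $(x_I)_{\emptyset\ne I\subseteq[k]}$.
\end{thm}

\subsection{The proof of Lemma~\ref{lem:emb}}
Suppose that the lemma fails. Then there are $(p,1/j,\cR)$-dense hypergraphs $H_j$ with $v(H_j)\to\infty$ in which the density of embeddings of $G$ tends to $0$. Let $\mathbf X$ be an ultraproduct of their vertex sets. For $r\in\{k-1,k\}$, let $\mathbf H_r\subseteq\mathbf X^r$ be the ultraproduct of the sets of tuples that enumerate an edge of size $r$.

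Apply Theorem~\ref{thm:ES} to $\mathbf H_k$ and $\mathbf H_{k-1}\times\mathbf X$. The Borel set representing the latter depends, up to a null set, only on the coordinates $I\subseteq[k-1]$. To see this, evaluate its indicator in $\mathbf X^{k+1}$ on $[k]$ and on $[k-1]\cup\{k+1\}$. The two values agree almost surely, and they are independent given those coordinates. So each $\mathbf H_r$ is represented by a Borel set $W_r\subseteq[0,1]^{2^{[r]}\setminus\{\emptyset\}}$.

Let $(r,\cD)\in\cR$ and choose an interval $J_Q\subseteq[0,1]$ for each input $Q$. Up to a null set, $\varphi_{|Q|}^{-1}(J_Q)$ is an ultraproduct of subsets of $V(H_j)^Q$. Denseness then shows that $W_r$ fills at least a proportion $p$ of the box defined by $x_Q\in J_Q$ for all inputs $Q$. As the intervals are arbitrary, we obtain the following.
\begin{itemize}
\item[$(*)$] For almost every value of the input coordinates, the corresponding section of $W_r$ has measure at least $p$.
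\end{itemize}

Take a coloring of $V(G)$ and patterns $T_1,\dots,T_m$ as in Definition~\ref{def:con}, and let $\Lambda$ be the set of colors used. For any colored set $B$, let $x_I$, for $I\subseteq B$ with $1\le|I|\le k$, be independent and uniform on $[0,1]$. Write $x(K)=(x_{K_P})_P$. Let $\mathcal A_i(B)$ be the event that $x(K)\in W_{|K|}$ for all $K\subseteq B$ whose pattern is among $T_1,\dots,T_i$. We claim that
\begin{equation}\label{eq:pos}
\mathbb P(\mathcal A_i(B))>0\quad\text{for every colored set $B$ and every $0\le i\le m$.}
\end{equation}
This gives a contradiction, since by Theorem~\ref{thm:ES} the limiting density of embeddings of $G$ is at least $\mathbb P(\mathcal A_m(V(G)))$.

We prove~\eqref{eq:pos} by induction on $i$, the case $i=0$ being trivial. Put $T=T_i$, and let its rule have arity $r$ and outputs $P_1,\dots,P_\ell$. Let $w_j$ be obtained from the indicator of $W_r$ by integrating out the coordinates $P_{j+1},\dots,P_\ell$. Let $\cE_j(B)$ be the event that $\mathcal A_{i-1}(B)$ holds and
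\[
w_j(x(K))\ge2^{-j}p\quad\text{for all $K\subseteq B$ of pattern $T$.}
\]
By $(*)$ and the induction hypothesis, $\mathbb P(\cE_0(B))>0$ for all $B$. Also, $\cE_\ell(B)$ implies $\mathcal A_i(B)$. So it suffices to show that if $\cE_{j-1}$ has positive probability for all colored sets, then so does $\cE_j$.

Put $P=P_j$. Supersets of $P$ are outputs, so by~\eqref{eq:fresh} Lemma~\ref{lem:sel} applies to $T$ and $P$. Given $B$, take $C$ from that lemma with $\varepsilon=2^{-j}p$. Expose all variables $x_I$ with $I\subseteq C$ and $c(I)\ne T(P)$. By~\eqref{eq:fresh}, the color $T(P)$ occurs neither in an earlier pattern nor elsewhere in $T$. Hence the exposed variables determine whether $\cE_{j-1}(C)$ holds. Suppose that it does, which happens with positive probability.

For $K\subseteq C$ of pattern $T$, the only unexposed coordinate of $x(K)$ is $x_{K_P}$. Let $A_K$ be the set of its values for which $w_j(x(K))\ge\varepsilon$. The function $w_j$ is at most $1$, and its average over this coordinate is $w_{j-1}(x(K))\ge2\varepsilon$. So $A_K$ has measure at least $\varepsilon$.

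Take the copy $B'$ given by Lemma~\ref{lem:sel}. The unexposed variables $x_I$ with $I\subseteq B'$ are independent, so with positive conditional probability each of them lies in its set~\eqref{eq:int}. In that case $\cE_j(B')$ holds. Thus, with positive probability, $\cE_j(B')$ holds for one of the finitely many copies $B'$ of $B$ in $C$. Each of these events has probability $\mathbb P(\cE_j(B))$, which is therefore positive. \qed

\section{Avoiding $F$-covers and $F$-factors}\label{sec:avoid}
The forward implication of Theorem~\ref{thm:cover} comes from the following construction. Its tree colors and the stabilization step are adapted from~\cite{YFC,LZ}.

\begin{lemma}\label{lem:con}
Let $f\in\mathbb N$, and let $\cR$ be a nonempty set of rules closed under permuting coordinates. There is $p>0$ such that, for every $\mu>0$ and all large $n$, some hypergraph $H$ on $n$ vertices has the following properties.
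\begin{itemize}
\item[(i)] $H$ is $(p,\mu,\cR)$-dense.
\item[(ii)] If $(r,2^{[d]})\in\cR$, then every $d$-set lies in at least $pn^{r-d}$ edges of size $r$.
\item[(iii)] Every subhypergraph of $H$ on at most $f$ vertices is $\cR$-constructible.
\end{itemize}
\end{lemma}
\begin{proof}
Put $M=2^f$ and $Z=2^{k(2M+1)}$. A \emph{tree color} is a rooted tree of depth at most $2M$ in which the children of each node are indexed by distinct subsets of $[k]$. Each node carries a tag $(\rho,P,z)\in\cR\times2^{[k]}\times[Z]$, and no integer $z$ occurs twice on a path from the root. Such a tree has fewer than $Z$ nodes. Let $q$ be the number of tree colors.

Given a rule $\rho\in\cR$ and a tree color $a_Q$ for each input $Q$, define a pattern, called a \emph{template}, as follows. Each input $Q$ has color $a_Q$. The color of an output $P$ has root tag $(\rho,P,z)$ and one child for each input $Q$, at which we attach $a_Q$ truncated to depth $2M-1$. Here $z$ is the least positive integer that occurs in none of these truncated trees. The outputs are then valid tree colors.

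Give each nonempty subset of $[n]$ of size at most $k$ an independent uniform tree color. Let the edges of $H$ be the sets whose pattern is a template. We show that (i) and (ii) hold with high probability for $p=q^{-2^k}/(2\cdot k!)$, and that (iii) always holds.

(i) Take $\ell=\lceil2k^2/\mu\rceil$ disjoint intervals of size $\lfloor n/\ell\rfloor$ in $[n]$. With high probability, Lemma~\ref{lem:random} holds for every collection of at most $k$ of them. Let $(r,\cD)\in\cR$ and $\mathscr G=(G_Q)_{Q\in\cD}$. All but at most $\mu n^r/2$ tuples lie in boxes $U_1\times\dots\times U_r$ formed by distinct intervals.

Consider one box. As $\cR$ is closed under permutations, we may assume $U_1<\dots<U_r$. For each choice of input colors $(a_Q)$, apply Lemma~\ref{lem:random}, where $g_Q$ indicates that a tuple lies in $G_Q$ and has color $a_Q$, and the $c_J$ are the output colors of the template. Summing over $(a_Q)$ shows that at least a proportion $q^{-2^k}$ of the tuples of $\cK(\mathscr G)$ in the box enumerate edges, up to an error $o(n^r)$. Summing over the boxes gives (i).

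(ii) Fix a $d$-set $A$ and expose the colors of its subsets. Every $r$-set $K\supseteq A$ has $A=K_Q$ for some $Q$, and $(r,2^Q)\in\cR$. So $K$ is an edge with conditional probability at least $q^{-2^k}$. The color of a set with $j\ge1$ vertices outside $A$ affects at most $n^{r-d-j}$ such sets $K$. The squares of these bounds sum to $O(n^{2(r-d)-1})$. By the bounded differences inequality, $A$ violates (ii) with probability $e^{-\Omega(n)}$, and a union bound applies.

(iii) Let $G\subseteq H$ have at most $f$ vertices, ordered as in $[n]$. Let $c_t(I)$ be the tree color of $I$ truncated to depth $t$. The colorings $c_M,\dots,c_{2M}$ induce successively finer partitions of the colored subsets of $V(G)$, of which there are fewer than $M$. So $c_t$ and $c_{t+1}$ induce the same partition for some $M\le t<2M$. We use the coloring $c=c_t$. The root tag of $c(e)$ names the rule of the template of an edge $e$, and we assign this rule to the $c$-pattern of $e$.

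Suppose that $c(e_P)=c(e'_{P'})$, where $P$ and $P'$ are outputs for the edges $e$ and $e'$. The root tags show that $P=P'$ and that the two templates have the same rule and the same integer $z$. Moreover $c_{t+1}(e_P)=c_{t+1}(e'_P)$, so $c(e_Q)=c(e'_Q)$ for every input $Q$. These data determine the truncated outputs, so $e$ and $e'$ have the same $c$-pattern. Thus each color occurs as an output of at most one $c$-pattern, and at only one output of it.

For $c$-patterns $T,T'$ of edges, draw an arc $T\to T'$ if an output color of $T$ is an input color of $T'$. Suppose that $T\to T'$ and that an integer occurs at depth $j<t$ in all output colors of $T$. Then it occurs at depth $j+1$ in all output colors of $T'$. A directed cycle or loop through $T$ would have some length $h<M\le t$. The integer at the root of an output color of $T$ would then occur again at depth $h$, which is impossible. So we can list the patterns with all arcs pointing forward. Together with the previous paragraph, this gives~\eqref{eq:fresh}.
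\end{proof}

Corollary~\ref{cor:turan} follows from Lemmas~\ref{lem:emb} and~\ref{lem:con} with $\cR=\cR_k(\sS)$.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The backward implication follows from Lemma~\ref{lem:super}. Conversely, let $F$ lie in $\cover_k^{\sS,s}$ or in $\factor_k^{\sS,s}$, and put $f=v(F)$. Take $p$ from Lemma~\ref{lem:con} for $\cR(\sS,s)$. Let $\mu$ be small, let $n$ be a large multiple of $f$, and take $H$ on $n-1$ vertices from that lemma.

Form a $k$-graph $H^+$ by adding a new vertex $w$ to every edge of $H$ of size $k-1$ and keeping the edges of size $k$. By (i) and (ii), $H^+$ is $(p,2\mu,\sS)$-dense and $\delta_s(H^+)\ge pn^{k-s}/2$. So some embedding of $F$ into $H^+$ maps a vertex $v$ to $w$. Then $F^v$ embeds into $H$, and it is $\cR(\sS,s)$-constructible by (iii).
\end{proof}

The second construction below extends the parity construction of Lenz and Mubayi~\cite{LM}; compare~\cite[Observation~6.4]{D}.

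\begin{proof}[Proof of Theorem~\ref{thm:factor}]
The preceding proof shows that $\factor_k^{\sS,s}\subseteq\cover_k^{\sS,s}$. Under~\eqref{eq:range}, the reverse inclusion follows from Theorem~\ref{thm:cover} and Lemma~\ref{lem:fac}.

Suppose that some $i\in[k]$ lies in no member of $\sS$. Let $F$ have $f$ vertices and at least one edge. Let $H$ consist of all $k$-subsets of $[n]$ that meet a fixed set $A$ of size $\lfloor n/(2f)\rfloor$. Then $\delta_s(H)=\Omega(n^{k-s})$. Membership in $\cK(\mathscr G)$ does not depend on coordinate $i$, so $H$ is $(1/(3f),o(1),\sS)$-dense. Every copy of $F$ meets $A$, so there is no $F$-factor. Hence $\factor_k^{\sS,s}$ consists of the edgeless $k$-graphs, whereas a single edge lies in $\cover_k^{\sS,s}$.

It remains to treat the case where $\bigcup\sS=[k]$ and all members of $\sS$ have fewer than $s$ elements. Then $s\ge2$. Take pairs $\{x_i,x_i'\}$, $i\in[s]$, and two $(k-s)$-sets $Y$ and $Y'$, all disjoint. Let the edges of $F$ consist of one vertex from each pair together with either $Y$ or $Y'$.

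Fix $v\in Y$. Order $V(F^v)$ by listing the pairs one after another, then $Y\setminus\{v\}$, then $Y'$. Color each set by its image under the identifications $x_i'=x_i$. The edges of $F^v$ have two patterns, and neither repeats a color. List the one of arity $k-1$ first, with rule $(k-1,2^{[s-1]})$, and give the other the rule $(k,2^{[s]})$. Every output color of the second pattern meets $Y'$, so~\eqref{eq:fresh} holds. Thus $F\in\cover_k^{\sS,s}$.

Now take $A\subseteq[n]$ of odd size $n/2+O(1)$, and give each $s$-set an independent uniform bit. Let a $k$-set $e$ be an edge of $H$ if all its $s$-subsets have the bit $|e\cap A|\bmod2$. With high probability $H$ is $(2^{-\binom ks},\mu,\sS)$-dense for any fixed $\mu>0$. This follows as in Lemma~\ref{lem:con}(i): apply Lemma~\ref{lem:random} with $\cD$ the family of sets of size less than $s$, and sum over the possibilities for which coordinates lie in $A$.

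Given an $s$-set and its bit, $\Omega(n^{k-s})$ of the $k$-sets containing it have the matching parity. Each of them is an edge with conditional probability $2^{1-\binom ks}$. As in Lemma~\ref{lem:con}(ii), with high probability $\delta_s(H)=\Omega(n^{k-s})$.

Two edges of $H$ that share at least $s$ vertices meet $A$ with the same parity. So in any copy of $F$, each pair $\{x_i,x_i'\}$ meets $A$ in an even number of vertices, and so does $Y\cup Y'$. As $|A|$ is odd, $H$ has no $F$-factor. Thus $F\notin\factor_k^{\sS,s}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:LM} and~\ref{thm:counter}}\label{sec:LM}
\begin{proof}[Proof of Theorem~\ref{thm:LM}]
By Theorems~\ref{thm:cover} and~\ref{thm:factor}, $F\in\factor_k$ if and only if $G=F^{v^*}$ is $\cR(\pts,1)$-constructible for some $v^*$. In each rule of $\cR(\pts,1)$, all sets of size at least two are outputs. The only rule of arity $k-1$ is $(k-1,\{\emptyset\})$, for which singletons are outputs too.

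Suppose first that $F$ has a partition and an ordering as in the theorem, labeled so that $X_1<\dots<X_{k-1}$. Color each vertex of $G$ by its part. For an edge $e$ of $G$ and $|P|\ge2$, color $e_P$ by the pair consisting of $P$ and the index vector of $e$. This is well defined because the partition is admissible and the ordering is vanishing. Color the remaining sets arbitrarily.

Two edges of $G$ now have the same pattern exactly when they have the same index vector. The edges of size $k-1$, if there are any, share one pattern, and it repeats no color. List this pattern first. Give all other patterns the rule whose inputs are the singletons. Then~\eqref{eq:fresh} holds.

Conversely, suppose that $G$ is constructible. By~\eqref{eq:fresh}, the colors $T(\{i\})$, where $T$ is a listed pattern of arity $k-1$ and $i\in[k-1]$, are all distinct. For $2\le i\le k-1$, let $X_i$ be the set of vertices of color $T(\{i\})$ for some such $T$. Let $X_1$ contain the other vertices of $G$. Then vertices of equal color lie in the same part, and every member of $N_F(v^*)$ has one vertex in each $X_i$. Reorder $V(F)$ so that $v^*<X_1<\dots<X_{k-1}$, keeping the old ordering inside each part.

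Let $e,e'\in E(F)$ share at least two vertices. If both contain $v^*$, then each has one vertex in every part, so their index vectors and the positions of their common vertices agree. Otherwise $v^*\notin e\cap e'$, and $e\cap e'$ is an output for both of the corresponding edges of $G$. By~\eqref{eq:fresh}, these two edges have the same pattern, and $e\cap e'$ has the same positions in both in the old ordering. In particular they have the same size, so neither $e$ nor $e'$ contains $v^*$. The bijection $e\to e'$ that is increasing in the old ordering fixes $e\cap e'$ pointwise. It preserves vertex colors and hence parts, so it is also increasing in the new ordering. Therefore the partition is admissible and the new ordering is vanishing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $k\ge4$. Take disjoint sets $X=\{x_1,x_2,x_3\}$ and $Y=Y_0\cup\{y_1,y_2,y_3\}$, where $|Y_0|=k-3$ and $|Y|=k$. Let $F$ be the union of four pieces:
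\begin{itemize}
\item the three edges $e_i=Y_0\cup\{y_i\}\cup(X\setminus\{x_i\})$, $i\in[3]$;
\item an edge $e_0$ on $k$ new vertices, two of which are called $a$ and $b$;
\item the complete $k$-partite $k$-graph $K_X$ whose classes are $X\cup\{a\}$ and $k-1$ new pairs;
\item the complete $k$-partite $k$-graph $K_Y$ whose classes are $Y\cup\{b\}$ and $k-1$ further new pairs.
\end{itemize}
Edges from different pieces share at most one vertex.

List first $Y_0$, then $x_1,y_1,x_2,y_2,x_3,y_3$, then $e_0$, and then the new pairs one after another. Within each piece, every vertex has the same position in all its edges. So this ordering is vanishing, and $\pi_{\pts}(F)=0$ by~\cite{LL}. This also follows from Corollary~\ref{cor:turan}, by coloring all vertices alike and giving $e_P$ the color $P$ when $|P|\ge2$.

Choose $v^*\in e_0\setminus\{a,b\}$ and put $X_2=Y\cup\{b\}$. Let $X_3,\dots,X_{k-1}$ be the singletons in $e_0\setminus\{a,b,v^*\}$, and let $X_1$ contain all remaining vertices. The edges of any one piece have the same index vector, so this partition is admissible. Thus $F$ satisfies both conditions of Conjecture~\ref{conj}.

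Now consider any admissible partition of $F$, with special vertex $v^*$. If two edges differ in exactly one vertex each, these two vertices lie in the same part. So each class of $K_X$ and $K_Y$ lies inside one part. All these classes have at least two vertices, which forces $v^*\in e_0\setminus\{a,b\}$. Then $a$ and $b$ lie in different parts, and hence so do $X$ and $Y$.

In an ordering in which the parts are intervals, $X$ therefore lies entirely before or entirely after $Y$. By symmetry, assume $x_1<x_2<x_3$. The edges $e_1$ and $e_3$ each have $k-2$ vertices in $Y$. But $x_2$ is the first vertex of $X$ in $e_1$ and the second in $e_3$, so its positions in these edges differ. Since $|e_1\cap e_3|=k-2\ge2$, the ordering is not vanishing. By Theorem~\ref{thm:LM}, $F\notin\factor_k$.
\end{proof}

\section{Concluding remarks}
We have characterized $\cover_k^{\sS,s}$ for all $\sS$ and $s$. We have also characterized $\factor_k^{\sS,s}$, except when $\bigcup\sS=[k]$ and every member of $\sS$ has fewer than $s$ elements. In that range Theorem~\ref{thm:cover} gives a necessary condition for factors, and the parity construction in Section~\ref{sec:avoid} shows that it is not sufficient. We leave this part of~\cite[Problem~6.3]{D} open.

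\begin{prob}
Suppose that $\bigcup\sS=[k]$ and $|S|<s$ for all $S\in\sS$. Which members of $\cover_k^{\sS,s}$ lie in $\factor_k^{\sS,s}$?
\end{prob}

\end{document}
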